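\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\def\cB{{\mathcal{B}}}
\def\cE{{\mathcal{E}}}
\def\cN{{\mathcal{N}}}
\def\cZ{{\mathcal{Z}}}
\def\bbC{\mathbb{C}}
\def\bbZ{\mathbb{Z}}
\def\i{{\rm i}}
\def\one{{\mathbf{1}}}
\def\Hom{{\rm Hom}}
\def\Ver{{\rm Ver}}
\def\tr{{\rm tr}\,}
\def\id{{\rm id}}

\title{Simple-Current Nimreps for SU($n$):\\ positivity from traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The boundary states of a conformal field theory carry a nonnegative integer matrix
representation, or {\it nimrep}, of its Verlinde ring. For the simple-current modular
invariants of SU($n$), a formula for the nimrep was conjectured by
Birke--Fuchs--Schweigert and Gaberdiel--Gannon. We give a short proof of this conjecture,
by showing that the coefficients are sums of dimensions of eigenspaces. The main tool is
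the case of equality in the triangle inequality. The conjecture is the conclusion of a
theorem stated by Evans and Gannon. The coefficient formula and the quotient presentation in
their statement are false as printed, and we correct both. Our argument also gives the
nimrep at the levels which they excluded.
\end{abstract}

{\footnotesize
\tableofcontents
}

\section{Introduction}

The level $k$ representations of the loop group of $G_n={\rm SU}(n)$ span the
\textit{Verlinde ring} $\Ver_k(G_n)$. The centre of $G_n$ permutes them by rotating the
affine Dynkin diagram. Subject to a parity condition, the central subgroup $Z$ of order $d$
then determines a \textit{simple-current modular invariant}, the partition function of strings
on $G_n/Z$. The boundary states of that theory should be a basis of a
$\Ver_k(G_n)$-module with nonnegative integer structure constants, called its
\textit{nimrep}. If $Z$ acts freely, the orbits provide such a basis. In general an orbit has
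to be split into several boundary states, one for each character of its stabiliser, and the
problem is to share out the fusion coefficients among them.

Matrices $\cN^{(n,k,d)}_\lambda$ meant to do this were proposed in \cite{BFS,GaGa1},
following \cite{FSS}. They are defined by their eigenvectors, so the difficulty is to show
that their entries are nonnegative integers. Gaberdiel--Gannon \cite[App.B]{GaGa2} computed
them at the fundamental weights, using the fixed-point factorisation of \cite{GaWa}. This
gives integrality, but it does not give positivity at other weights, a point stressed in
\cite{Be}.

Theorem 3 of Evans--Gannon \cite{EG}, the main result highlighted in their introduction,
makes three assertions under a hypothesis called Case A (see section 2.2):
\begin{itemize}
\item[(i)] the boundary states are a basis of a certain quotient $R_{G_n\times Z}/I^d_k(G_n)$
of the representation ring of $G_n\times Z$;
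\item[(ii)] every primary $\lambda$ acts in this basis by the formula \eqref{EGformula} below;
\item[(iii)] this action is $\cN^{(n,k,d)}$, and so $\cN^{(n,k,d)}$ is a nimrep.
\end{itemize}
\textit{That statement cannot be proved as printed, because both {\rm (i)} and {\rm (ii)} fail for
${\rm SU}(2)$ at level $4$} (section 4.1). Since \cite{EG} deduces positivity from them, a
different argument is needed. In Theorem 1 we prove that $\cN^{(n,k,d)}$ is a nimrep in the
whole of Case A. We give the correct coefficients for all $\lambda$, show that they reduce to
(ii) at the fundamental weights, and prove a version of (i) over $\bbC$, which cannot in
general be improved to $\bbZ$. The same proof produces a nimrep in the remaining Case B, which
is left open in \cite{EG}.

The idea is as follows. A simple-current fixing $\nu$ and $\nu'$ acts on
$\Hom(\nu',\lambda\otimes\nu)$, and the traces of these operators form a representation of the
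Verlinde ring. At a fundamental weight the spaces have dimension at most 1, so the traces are
known up to phases. Counting eigenvectors shows that the largest possible eigenvalue is
attained, and this forces the phases to be removable. All traces are then known, and the
conjectured coefficients are sums of their Fourier transforms, hence of multiplicities.

We use only the textbook facts listed in section 2.1. In particular nothing is assumed from
\cite{GaWa,GaGa1,GaGa2,EG}. Fuchs--Runkel--Schweigert \cite{FRS} prove a boundary state
formula of the conjectured shape in a general modular category, using Frobenius algebras and
abelian 3-cocycles. Their fixed-point $S$-matrices are defined categorically, and to reach
$\cN^{(n,k,d)}$ that way one must also identify them with those of the groups
${\rm SU}(n/\delta)$. The proof below needs no such identification, and no algebra objects,
cocycles or braiding.

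Several ingredients are borrowed. The action of simple-currents on chiral blocks was studied by
Fuchs--Schweigert \cite{FS}, and Proposition 1 is a categorical counterpart of a three-point
case of their conjectured trace formula. Replacing multiplicities by traces is the usual
construction of twisted fusion rings, as in \cite{Ho,De}. The removal of phases is
Wielandt's argument from Perron--Frobenius theory \cite{Wi}. Lemma 1, which we reprove, comes from
\cite{GaWa} and \cite[Sect.4.1]{GaGa1}, and the averaging over $Z$ in section 4.2 follows
\cite[App.B]{GaGa2}. What we add is the observation that the Pieri rule and Wielandt's argument
together determine the traces.

\section{Review and notation}

\subsection{The Verlinde ring of SU($n$)}

Fix $n\ge2$ and $k\ge 1$, and put $\kappa=k+n$. The set $P$ of \textit{primaries} consists of
the tuples $\nu=(\nu_0;\nu_1,\ldots,\nu_{n-1})$ of nonnegative integers with sum $k$, with
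indices read modulo $n$. The vacuum is $\one=(k;0,\ldots,0)$. For $0<m<n$, the fundamental weight
$\Lambda_m$ has $k-1$ in position 0 and 1 in position $m$. Put $(J\nu)_i=\nu_{i-1}$,
$(C\nu)_i=\nu_{-i}$ and $t(\nu)=\sum_{i=1}^{n-1}i\nu_i$. We let the root of unity
$z=e^{2\pi\i a/n}$ act on $P$ as $J^a$.

We need three standard facts; see \cite[Ch.3]{BK}, \cite[Ch.13]{Kac} and \cite{GoWe}.

\smallskip\noindent\textit{The category.} There is a semisimple $\bbC$-linear monoidal
category, which we take to be strict, whose simple objects are labelled by $P$ and whose
Grothendieck ring is $\Ver=\Ver_k(G_n)$. The fusion matrices have entries
$(N_\lambda)_{\nu,\nu'}=\dim\Hom(\nu',\lambda\otimes\nu)$. The ring $\Ver$ is commutative and
generated by the $\Lambda_m$, and $\nu\otimes z\one\simeq z\nu$.

\smallskip\noindent\textit{The Verlinde formula.} The modular matrix $S$ is unitary and
symmetric, with $S_{\one,\mu}>0$, $S_{C\lambda,\mu}=\overline{S_{\lambda,\mu}}$ and
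\begin{equation}\label{SJ}
S_{J\lambda,\mu}=e^{2\pi\i\, t(\mu)/n}S_{\lambda,\mu}\,.
\end{equation}
Writing $\chi_\lambda(\mu)=S_{\lambda,\mu}/S_{\one,\mu}$, we have
$N_\lambda=S\,{\rm diag}(\chi_\lambda(\mu))_{\mu\in P}\,S^\dagger$. Thus $\bbC\otimes\Ver$ is
semisimple, and its characters are the pairwise distinct maps $\lambda\mapsto\chi_\lambda(\mu)$.
They are given on generators by
\begin{equation}\label{elem}
1+\sum_{m=1}^{n-1}\chi_{\Lambda_m}(\mu)\,s^m+s^n=\prod_{j=1}^n(1+sx_j)\,,\qquad
x_j=e^{-2\pi\i p_j/\kappa}\,,
\end{equation}
where $p_j-p_{j+1}=\mu_j+1$ for $1\le j<n$, and $\sum_jp_j=0$.

\smallskip\noindent\textit{The Pieri rule.} The entry $(N_{\Lambda_m})_{\nu,\nu'}$ is 1 if
\begin{equation}\label{pieri}
\nu'_i-\nu_i=1_I(i)-1_I(i+1)\qquad(i\in\bbZ_n)
\end{equation}
for some $m$-element subset $I\subset\bbZ_n$, and is 0 otherwise. Here $1_I$ is the indicator
function of $I$.

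\smallskip
When this entry is 1 we call $\nu,\nu'$ \textit{adjacent}, and call
$\Hom(\nu',\Lambda_m\otimes\nu)$ a \textit{Pieri line}. Replacing $I$ by its complement shows
that adjacency is symmetric. Define the \textit{height} of $\nu$ to be
$\sum_{i=1}^{n-1}i(n-i)\nu_i$. The Pieri rule is \textit{triangular}, in the following sense:
\begin{quote}
each $\gamma\ne\one$ occurs in a product $\Lambda_m\beta$ in which $\beta$, and every constituent
other than $\gamma$, has smaller height than $\gamma$.
\end{quote}
Indeed, choose $m\ne0$ with $\gamma_m>0$, and obtain $\beta$ by moving one unit from $\gamma_m$ to
$\gamma_0$. A subset $I\subset\{1,\ldots,n\}$ changes the height by $\sum_{j\in I}(n+1-2j)$. This
has a unique maximum, which is positive, at $I=\{1,\ldots,m\}$, and that choice gives $\gamma$. In
particular $P$ is connected under adjacency.

By convention $G_1$ has a single primary, with $S=(1)$ and $t=0$.

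\subsection{Nimreps and simple-currents}

\noindent\textbf{Definition 1.} \textit{A} nimrep \textit{is a representation
$\lambda\mapsto\cN_\lambda$ of $\Ver$ by matrices, such that each $\cN_\lambda$ $(\lambda\in P)$
has nonnegative integer entries, $\cN_{C\lambda}=\cN_\lambda^t$, and $\sum_\lambda\cN_\lambda$ has
no zero entry. It is} compatible \textit{with a modular invariant $\cZ$ if each character
$\lambda\mapsto\chi_\lambda(\mu)$ occurs in it exactly $\cZ_{\mu,\mu}$ times.}\medskip

Let $d$ divide $n$, put $n'=n/d$ and $\zeta=e^{2\pi\i/d}$, and let $Z=\langle\zeta\rangle$. So
$\zeta$ acts as $J^{n'}$. When $n'(n+1)k$ is even, or equivalently when $kn'(d-1)$ is even, the
simple-current invariant $\cZ=\cZ_{\langle J^{n'}\rangle}$ is defined by \cite{SY}
\begin{equation}\label{scinv}
\cZ_{\lambda,\mu}=\#\Big\{1\le a\le d\ :\ \zeta^a\lambda=\mu,\ \
\frac{t(\lambda)}{d}-a\,\frac{kn'(d-1)}{2d}\in\bbZ\Big\}\,.
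\end{equation}
Write $Z_\nu$ for the stabiliser of $\nu$ in $Z$, $o(\nu)$ for its order, and $[\nu]$ for the
orbit of $\nu$. The set $\cB$ of \textit{boundary states} consists of the pairs $([\nu],l)$ with
$l\in\bbZ_{o(\nu)}$.

Let $z$ have order $\delta|n$, and let $P^z$ be its set of fixed-points. These are the tuples of
period $n/\delta$, so they exist only when $\delta|k$. In that case truncation to one period,
$\nu\mapsto\nu^{(\delta)}$, identifies $P^z$ with the primaries of $G_{n/\delta}$ at level
$k/\delta$. We mark the data of that smaller theory with a superscript $(\delta)$, and put
$$S^z_{\nu,\mu}=S^{(\delta)}_{\nu^{(\delta)},\mu^{(\delta)}}\qquad(\nu,\mu\in P^z)\,.$$

\textit{Case A} means that $n'(n+1)$ is even, or that $k$ is divisible by a higher power of 2 than
$n$ is. The other triples with $n'(n+1)k$ even make up \textit{Case B}. In Case A the conjectured
nimrep, in the form given in \cite[Sect.5.2]{EG}, is
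$\cN^{(n,k,d)}_\lambda=\Psi\,{\rm diag}(\chi_\lambda(\mu))\,\Psi^\dagger$, where
\begin{equation}\label{Psi}
\Psi_{([\nu],l),(\mu,i)}=\frac{\sqrt d}{o(\nu)\sqrt{o(\mu)}}
\sum_{z\in Z_\nu\cap Z_\mu}\xi_z\,z^{l-i}\,S^z_{\nu,\mu}\,.
\end{equation}
The columns are indexed by the pairs $(\mu,i)$ with $d\,|\,t(\mu)$ and $i\in\bbZ_{o(\mu)}$. The
$\xi_z$ are roots of unity depending only on $n,k,d$ and the order of $z$; their values will not
matter. (In \cite{EG} the terms of \eqref{Psi} are grouped by the order of $z$.)

For two primaries $\nu,\nu'$, write $\Delta=|Z_\nu\cap Z_{\nu'}|=\gcd(o(\nu),o(\nu'))$. Since
$(N_{y\lambda})_{\nu,\nu'}=(N_\lambda)_{\nu,y^{-1}\nu'}$, assertion (ii) of the introduction reads
\begin{equation}\label{EGformula}
(\cN_\lambda)_{([\nu],l),([\nu'],l')}=
\begin{cases}\displaystyle\sum_{y\in Z/Z_\nu Z_{\nu'}}(N_\lambda)_{\nu,y\nu'}&
\text{if }l\equiv l'\ (\text{mod }\Delta)\,,\\ 0&\text{otherwise}\,.\end{cases}
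\end{equation}

\section{Fixed-points}

Throughout this section $z$ is a root of unity whose order $\delta$ divides $n$ and $k$, and
$r=n/\delta$. The group $Z$ plays no role yet. We study the representation of $\Ver$ given by
\begin{equation}\label{Nz}
N^z_\lambda=S^z\,{\rm diag}(\chi_\lambda(\mu))_{\mu\in P^z}\,(S^z)^\dagger\,,
\end{equation}
first at the fundamental weights and then in general.

\subsection{Fundamental weights}

\noindent\textbf{Lemma 1.} \textit{For $\nu,\nu'\in P^z$ and $0<m<n$,}
$$(N^z_{\Lambda_m})_{\nu,\nu'}=(N_{\Lambda_m})_{\nu,\nu'}=
\begin{cases}(N^{(\delta)}_{\Lambda_{m/\delta}})_{\nu^{(\delta)},\nu'^{(\delta)}}&
\text{if }\delta|m\,,\\ 0&\text{otherwise}\,.\end{cases}$$

\noindent\textit{Proof.} Take $\mu\in P^z$ in \eqref{elem}. Then $p_{j+r}=p_j-\kappa/\delta$. Hence
$x_{j+r}=e^{2\pi\i/\delta}x_j$, and the average of $p_1,\ldots,p_r$ is $\kappa(\delta-1)/2\delta$.
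Subtracting this average gives the numbers $p_j^{(\delta)}$ of $\mu^{(\delta)}$. As
$\kappa^{(\delta)}=\kappa/\delta$, we get $x_j^{(\delta)}=(-1)^{\delta-1}x_j^\delta$, and so
$$\prod_{j=1}^n(1+sx_j)=\prod_{j=1}^r\big(1-(-sx_j)^\delta\big)
=\prod_{j=1}^r\big(1+s^\delta x_j^{(\delta)}\big)\,.$$
Thus $\chi_{\Lambda_m}(\mu)$ is $\chi^{(\delta)}_{\Lambda_{m/\delta}}(\mu^{(\delta)})$ if $\delta|m$,
and is 0 otherwise. The Verlinde formula for $G_r$ now gives the stated value of $N^z_{\Lambda_m}$.

Next, a proper nonempty set $I$ satisfying \eqref{pieri} is determined by $\nu'-\nu$. So if $\nu$ and
$\nu'$ have period $r$, then $I$ is the preimage of a subset of $\bbZ_r$, of size $m/\delta$. For such
$I$, \eqref{pieri} is the Pieri condition for $G_r$. This gives the stated value of $N_{\Lambda_m}$.
QED\medskip

Let $\nu_*\in P^z$ be the weight whose truncation is the vacuum. By Lemma 1, the Pieri rule
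restricted to $P^z$ is that of $G_r$. It is therefore triangular, with $\nu_*$ in place of $\one$ and
heights measured after truncation, and $P^z$ is connected under adjacency.

\subsection{Traces on multiplicity spaces}

The next result is the source of positivity.

\medskip\noindent\textbf{Proposition 1.} \textit{For all $\lambda\in P$ and $\nu,\nu'\in P^z$, there
is an operator $\sigma$ on $\Hom(\nu',\lambda\otimes\nu)$ such that $\sigma^\delta=\id$ and}
$$\tr\sigma^a=(N^{z^a}_\lambda)_{\nu,\nu'}\qquad\textit{for all }a\ge1\,.$$

\noindent\textit{Proof. Step 1: the traces form a representation.} Let $g$ be any object isomorphic
to $z\one$, and choose isomorphisms $\phi_\nu:\nu\otimes g\to z\nu$ for $\nu\in P$. For each object
$X$, define $\sigma:\Hom(\nu',X\otimes\nu)\to\Hom(z\nu',X\otimes z\nu)$ by
\begin{equation}\label{sigma}
\sigma f=(\id_X\otimes\phi_\nu)\circ(f\otimes\id_g)\circ\phi_{\nu'}^{-1}\,.
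\end{equation}
For $\nu,\nu'\in P^z$, let $(M_X)_{\nu,\nu'}$ be its trace. Since $\sigma$ is natural in $X$, the
matrix $M_X$ is additive in $X$ and depends only on its isomorphism class. Also $M_\one$ is the
identity. By semisimplicity, $f\otimes f'\mapsto(\id_X\otimes f)\circ f'$ is an isomorphism
$$\bigoplus_{\eta\in P}\Hom(\eta,Y\otimes\nu)\otimes\Hom(\nu',X\otimes\eta)\ \longrightarrow\
\Hom(\nu',X\otimes Y\otimes\nu)\,.$$
It carries $\sigma\otimes\sigma$ to $\sigma$, because the two factors involving $\phi_\eta$ cancel.
For $\nu,\nu'\in P^z$, summand $\eta$ is sent to summand $z\eta$, so only $\eta\in P^z$ contribute to
the trace. Hence $M_{X\otimes Y}=M_YM_X$, and $M$ is a representation of the commutative ring $\Ver$.

For $\nu\in P^z$, define $\phi_\nu^{[a]}:\nu\otimes g^{\otimes a}\to\nu$ by $\phi_\nu^{[1]}=\phi_\nu$
and $\phi_\nu^{[a+1]}=\phi_\nu\circ(\phi_\nu^{[a]}\otimes\id_g)$. Using $(g^{\otimes a},\phi^{[a]})$ in
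\eqref{sigma} gives $\sigma^a$. Fix an isomorphism $\epsilon:g^{\otimes\delta}\to\one$. By Schur's
lemma we can rescale each $\phi_\nu$ so that $\phi_\nu^{[\delta]}=\id_\nu\otimes\epsilon$. Then
$\sigma^\delta=\id$, so $\sigma$ acts on each Pieri line within $P^z$ by a root of unity. Therefore
\begin{equation}\label{modulus}
\big|(M_{\Lambda_m})_{\nu,\nu'}\big|=(N_{\Lambda_m})_{\nu,\nu'}=(N^z_{\Lambda_m})_{\nu,\nu'}
\qquad(\nu,\nu'\in P^z)\,.
\end{equation}

\smallskip\noindent\textit{Step 2: the spectrum of $M$.} As $\bbC\otimes\Ver$ is semisimple, $M$ has a
basis of joint eigenvectors. A joint eigenvector $u$ satisfies, for some $\mu\in P$,
\begin{equation}\label{eigen}
\chi_{\Lambda_m}(\mu)\,u_\nu=\sum_{\nu'\in P^z}(M_{\Lambda_m})_{\nu,\nu'}\,u_{\nu'}\,.
\end{equation}
If $\delta\nmid m$ then $M_{\Lambda_m}=0$ by Lemma 1, so $\chi_{\Lambda_m}(\mu)=0$. By \eqref{SJ} we
get $\chi_{\Lambda_m}(z\mu)=z^m\chi_{\Lambda_m}(\mu)=\chi_{\Lambda_m}(\mu)$ for every $m$, which means
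$\mu\in P^z$. By \eqref{modulus} and triangularity, the equations \eqref{eigen} determine all
components of $u$ from $u_{\nu_*}$, by induction on height. So there are at most $|P^z|$ joint
eigenspaces, each of dimension at most 1, and they span a space of dimension $|P^z|$. Hence every
$\mu\in P^z$ occurs.

\smallskip\noindent\textit{Step 3: removing the phases.} Let $u$ be an eigenvector for $\mu=\nu_*$.
Put $c_m=\chi_{\Lambda_m}(\nu_*)$ and $v_\nu=S^z_{\nu,\nu_*}>0$. By \eqref{Nz}, the row vector $v$
satisfies $vN^z_{\Lambda_m}=c_mv$; in particular $c_m\ge0$. From \eqref{eigen} and \eqref{modulus},
\begin{equation}\label{triangle}
c_m|u_\nu|=\Big|\sum_{\nu'}(M_{\Lambda_m})_{\nu,\nu'}\,u_{\nu'}\Big|
\le\sum_{\nu'}(N^z_{\Lambda_m})_{\nu,\nu'}\,|u_{\nu'}|\,.
\end{equation}
Multiply by $v_\nu$ and sum over $\nu$. Both sides become $c_m\sum_\nu v_\nu|u_\nu|$, so
\eqref{triangle} is an equality for all $\nu$ and $m$. It follows that a zero of $u$ would spread to
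all adjacent weights, so by connectedness $u$ has no zeros. It also follows that each nonzero term
$(M_{\Lambda_m})_{\nu,\nu'}u_{\nu'}$ has the same argument as $u_\nu$. Writing
$\hat u_\nu=u_\nu/|u_\nu|$, this says that $\sigma=\hat u_\nu/\hat u_{\nu'}$ on the Pieri lines.

Now replace $\phi_\nu$ by $\hat u_\nu^{-1}\phi_\nu$ for $\nu\in P^z$. Then $\sigma=\id$ on every Pieri
line within $P^z$. So $M$ and $N^z$ agree on the generators of $\Ver$, and hence
$M_\lambda=N^z_\lambda$ for all $\lambda$. This is the trace formula for $a=1$.

\smallskip\noindent\textit{Step 4: powers.} Apply Steps 1--3 to $z^a$ and the object $g^{\otimes a}$.
We obtain isomorphisms $\phi'_\nu$ whose operators $\sigma'$ are trivial on the Pieri lines within
$P^{z^a}\supseteq P^z$, and have traces $N^{z^a}_\lambda$. For $\nu\in P^z$, Schur's lemma gives
$\phi_\nu^{[a]}=b_\nu\phi'_\nu$ with $b_\nu\in\bbC^\times$, where $\phi$ is the family from Step 3.
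So $\sigma^a=(b_\nu/b_{\nu'})\,\sigma'$ on $\Hom(\nu',\lambda\otimes\nu)$. Both $\sigma^a$ and
$\sigma'$ are trivial on the Pieri lines within $P^z$, so $b$ is constant by connectedness, and
$\sigma^a=\sigma'$. For $a=\delta$, the same comparison with $\phi'_\nu=\id_\nu\otimes\epsilon$ shows
that $\sigma^\delta=\id$ still holds. QED

\section{Simple-current nimreps}

We first look at the smallest example, which shows what is missing from \eqref{EGformula}. The
general case then follows from Proposition 1 by a finite Fourier transform.

\subsection{SU(2) at level 4}

Take $n=d=2$ and $k=4$, which belongs to Case A. The only fixed-point is $\varphi=(2;2)$, and
$\Lambda_1^2=\one+\varphi$ in $\Ver$. There are four boundary states: the free orbits $[\one]$ and
$[\Lambda_1]$, and two states $\varphi_0,\varphi_1$ over $\varphi$.

At $\lambda=\Lambda_1$, formula \eqref{EGformula} gives the adjacency matrix of the diagram $D_4$,
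with central vertex $[\Lambda_1]$. In any representation with this matrix,
$\cN_\varphi=\cN_{\Lambda_1}^2-\cN_\one$ has $(\varphi_0,\varphi_1)$-entry 1. But
\eqref{EGformula} makes that entry 0. So the matrices \eqref{EGformula} do not represent $\Ver$, and
(ii) is false. The reason is that $N^{z}_\varphi=(\chi_\varphi(\varphi))=(-1)$ for $z=-1$. Thus
$\sigma=-1$ on the line $\Hom(\varphi,\varphi\otimes\varphi)$, whereas \eqref{EGformula} treats
$\sigma$ as the identity. The same effect is visible in the SU(3) coefficients
\cite[eqn.(2.12)]{GaGa1}.

As for (i), the ideal $I_k^d(G_n)$ of \cite{EG} is generated by the fusion ideal, the differences
$\rho_{\zeta\lambda}-\rho_\lambda$, and the elements $\rho_\lambda\otimes(\psi-\psi')$ for which
$\psi,\psi'\in R_Z$ agree on $Z_\lambda$. Here $\rho_\lambda$ is the irreducible
$G_n$-representation of highest weight $\lambda$. Taking $\lambda=\one$ identifies all characters of
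$Z$. The quotient is therefore spanned by the orbits, and in our example there are only three of
these.

\subsection{The general case}

\noindent\textbf{Theorem 1.} \textit{Let $d|n$ and $n'=n/d$, and suppose $n'(n+1)k$ is even. For
$\lambda\in P$, define a matrix indexed by $\cB$ by}
\begin{equation}\label{main}
(\cN_\lambda)_{([\nu],l),([\nu'],l')}=\sum_{y\in Z/Z_\nu Z_{\nu'}}\ \frac1\Delta
\sum_{z\in Z_\nu\cap Z_{\nu'}}z^{l-l'}\,(N^z_\lambda)_{\nu,y\nu'}\,.
\end{equation}

\noindent\textbf{(a)} \textit{$\cN$ is a nimrep compatible with $\cZ_{\langle J^{n'}\rangle}$. The term
$y$ of \eqref{main} is the dimension of an eigenspace in $\Hom(y\nu',\lambda\otimes\nu)$.}

\smallskip\noindent\textbf{(b)} \textit{In Case A, $\cN=\cN^{(n,k,d)}$. Hence $\cN^{(n,k,d)}$ is a
nimrep compatible with $\cZ_{\langle J^{n'}\rangle}$.}

\smallskip\noindent\textbf{(c)} \textit{Formula \eqref{EGformula} holds whenever $\lambda$ is a
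fundamental weight or $\Delta=1$.}

\smallskip\noindent\textbf{(d)} \textit{Let the character $\psi(z)=z$ of $Z$ act by
$([\nu],l)\mapsto([\nu],l+1)$. Together with $\cN$ this makes $\bbZ\cB$ an $R_{G_n\times Z}$-module,
and $\bbC\cB$ is isomorphic to a quotient of $\bbC\otimes R_{G_n\times Z}$.}\medskip

By Lemma 1, \eqref{main} involves only ordinary fusion coefficients. To compute $N^z_\lambda$, write
$\lambda$ as a polynomial in the $\Lambda_m$, and substitute $N^{(\delta)}_{\Lambda_{m/\delta}}$ for
$\Lambda_m$ if $\delta|m$, and 0 if not.

\medskip\noindent\textit{Proof.} Let $z\in Z$ have order $\delta$, and let $\nu,\mu\in P^z$. Truncation
commutes with $J$, so \eqref{SJ} for $G_{n/\delta}$ gives
\begin{equation}\label{theta}
S^z_{\zeta\nu,\mu}=\theta_z(\mu)\,S^z_{\nu,\mu}\,,\qquad
\theta_z(\mu)=e^{2\pi\i\,\delta\,t(\mu^{(\delta)})/d}\,.
\end{equation}
Let $\cE$ be the set of pairs $(\mu,z)$ with $z\in Z_\mu$ and $\theta_z(\mu)=1$. For each $z$, the
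columns of $S^z$ with $\theta_z(\mu)=1$ are a basis of the $Z$-invariant functions on $P^z$. Hence
$|\cE|=\sum_z|P^z/Z|=\sum_{[\nu]}o(\nu)=|\cB|$. Define a square matrix $\Phi$, with rows $\cB$ and
columns $\cE$, by
$$\Phi_{([\nu],l),(\mu,z)}=\frac{\sqrt d}{o(\nu)}\,z^l\,S^z_{\nu,\mu}\quad\text{if }z\in Z_\nu\,,$$
all other entries being 0. By \eqref{theta}, $\sum_{y\in Z}S^z_{y\nu',\mu}$ equals $d\,S^z_{\nu',\mu}$
if $(\mu,z)\in\cE$, and vanishes otherwise. So the $(([\nu],l),([\nu'],l'))$-entry of
$\Phi\,{\rm diag}(\chi_\lambda(\mu))\,\Phi^\dagger$ is
$$\frac1{o(\nu)\,o(\nu')}\sum_{y\in Z}\ \sum_{z\in Z_\nu\cap Z_{\nu'}}z^{l-l'}\,
(N^z_\lambda)_{\nu,y\nu'}\,.$$
Again by \eqref{theta}, $(N^z_\lambda)_{y\nu,y\nu'}=(N^z_\lambda)_{\nu,\nu'}$. The inner sum thus
depends only on $y$ modulo $Z_\nu Z_{\nu'}$, a group of order $o(\nu)o(\nu')/\Delta$. This shows that
\eqref{main} is well defined, and that
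\begin{equation}\label{diag}
\cN_\lambda=\Phi\,{\rm diag}(\chi_\lambda(\mu))_{(\mu,z)\in\cE}\,\Phi^\dagger\,.
\end{equation}

(a) Every $N^z_\one$ is an identity matrix, hence so is $\cN_\one$ by \eqref{main}. Thus $\Phi$ is
unitary and $\cN$ is a representation of $\Ver$. Apply Proposition 1 to the generator
$z_0=e^{2\pi\i/\Delta}$ of $Z_\nu\cap Z_{\nu'}$ and the space $\Hom(y\nu',\lambda\otimes\nu)$. The term
$y$ of \eqref{main} becomes
$$\frac1\Delta\sum_{a=1}^{\Delta}z_0^{a(l-l')}\,\tr\sigma^a=\dim\ker\big(\sigma-z_0^{\,l'-l}\big)\,,$$
so the entries of $\cN_\lambda$ are nonnegative integers. By \eqref{diag},
$\cN_{C\lambda}=\cN_\lambda^\dagger=\cN_\lambda^t$. By unitarity of $S$, the $(x,x')$-entry of
$\sum_\lambda S_{\one,\lambda}\cN_\lambda$ is
$\Phi_{x,(\one,1)}\Phi_{x',(\one,1)}/S_{\one,\one}>0$. So $\cN$ is a nimrep.

For compatibility, let $z=\zeta^a\in Z_\mu$, write $a/d=\ell/\delta$ in lowest terms, and put
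$w=n'k/\delta\in\bbZ$. Summing $t(\mu)$ one period at a time gives
\begin{equation}\label{parity}
\frac{t(\mu)}d=\frac{\delta\,t(\mu^{(\delta)})}d+\frac{w(\delta-1)}2\,,\qquad\text{while}\qquad
a\,\frac{kn'(d-1)}{2d}=\frac{w\ell(d-1)}2\,.
\end{equation}
Now $w(\delta-1)\equiv w\ell(d-1)$ (mod 2). Indeed, if $\delta$ is even then $\delta-1$, $\ell$ and
$d-1$ are all odd; if $\delta$ is odd then both sides are even, because $kn'(d-1)$ is. So $a$ is
counted in $\cZ_{\mu,\mu}$ by \eqref{scinv} exactly when $(\mu,z)\in\cE$, as required.

(b) In Case A, $w$ is even whenever $\delta$ is: for then $n$ is even, so one of $n'$ and $k/\delta$ is
even. By \eqref{parity}, $\cE$ therefore consists of all $(\mu,z)$ with $d\,|\,t(\mu)$ and
$z\in Z_\mu$. Comparing with \eqref{Psi} gives $\Psi=\Phi U$, where $U$ is block-diagonal with the
unitary blocks $U_{(\mu,z),(\mu,i)}=\xi_z\,z^{-i}/\sqrt{o(\mu)}$. Since $U$ commutes with
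${\rm diag}(\chi_\lambda(\mu))$, \eqref{diag} gives $\cN=\cN^{(n,k,d)}$.

(c) In both cases $N^z_\lambda$ may be replaced by $N_\lambda$ in \eqref{main}: in the first by
Lemma 1, and in the second because $z=1$. Summing over $z$ gives \eqref{EGformula}.

(d) Sending each boundary state to its row of $\Phi$ identifies $\bbC\cB$ with the functions on $\cE$.
Then $\lambda$ and $\psi$ act as multiplication by $\chi_\lambda(\mu)$ and by $z$. These functions
separate the points of $\cE$, so they generate the whole function algebra. QED\medskip

Part (d) can fail over $\bbZ$, so (i) cannot be repaired merely by changing the ideal. Take $n=d=3$
and $k=6$, and let $\Lambda_1,\Lambda_2,\psi$ act on $\bbZ/3\bbZ$ as $0,0,1$. Let
$q([\nu],l)=\prod_i(\nu_i+1)$, and let $q'$ be the indicator function of the three states over
$(2;2,2)$. For $m=1,2$, the sum of $q$ over the constituents of $\Lambda_m\nu$ is $3q(\nu)-9$, and $q$
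is divisible by 3 at $(2;2,2)$ and at all adjacent weights. It follows from (c) that $q$ and $q'$ are
module maps $\bbZ\cB\to\bbZ/3\bbZ$. They are linearly independent, so $\bbZ\cB$ is not a cyclic
module.

\section{Outlook}

Evans and Gannon also conjecture that the nimrep is a twisted equivariant $K$-homology group of
$G_n/Z$ \cite[Conj.3(b)]{EG}. We have not addressed that conjecture. Theorem 1 gives a candidate for
the module in Case B as well as Case A, and by part (c) a comparison need only check
\eqref{EGformula} at the fundamental weights.

The construction in Step 1 of Proposition 1 works for any invertible object of a fusion category. The
later steps use two features of SU($n$): the fundamental weights act without multiplicities, and by
Lemma 1 their matrices restrict on the fixed-points to those of a smaller Verlinde ring. For the other
classical groups, fixed-point factorisation is available \cite{Be}, but it involves signs and sums of
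characters. It would be interesting to know whether a suitable choice of generators brings those
groups within reach of the same argument.

\end{document}
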